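\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\dd{\,{\rm d}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\tO{\widetilde{\mathcal O}}
\def\lY{\overleftarrow{Y}}
\def\eps{\varepsilon}

\title{Conditional Diffusion Models are Minimax-Optimal and Locally Adaptive for Vanishing Densities and Rough Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Lin and Yang proved that conditional diffusion models estimate the distribution of a response given a covariate at a rate governed by intrinsic dimensions. Their theorem requires a density bounded away from zero, a support that is a submanifold smoother than the density, and networks sized according to the unknown smoothness. We remove these requirements. Locally, the response may be the image of a possibly vanishing H\"older density under any H\"older decoder that is Lipschitz in the latent variable. One diffusion model, trained by tempered score matching with no knowledge of smoothness or intrinsic dimension, attains the minimax Wasserstein rate for all such models up to logarithmic factors. The rate has two additional terms, which we show to be necessary. The same model is optimal in total variation for conditional densities of any smoothness that may vanish. It also retains its guarantee on each subpopulation of covariates, whatever the distribution is elsewhere. The proof controls the score in $L_1$ instead of $L_2$.
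\end{abstract}

\section{Introduction}

Distribution regression asks for the conditional distribution $\mu^*_{Y|x}$ of a response $Y\in\R^{D_Y}$ given a covariate $X\in\R^{D_X}$, based on $n$ independent copies of $(X,Y)$. Conditional diffusion models address this problem by learning to remove Gaussian noise from the response. They need no density, so they also apply when the response has a low-dimensional support that moves with the covariate.

Tang, Lin and Yang \cite{TLY} gave a statistical theory for this setting. In their model the covariate space has dimension $d_X$. Locally, $Y=G(Z,X)$ for a latent variable $Z\in\R^{d_Y}$, where the conditional density of $Z$ has smoothness $(\alpha_Y,\alpha_X)$ and the decoder $G$ has smoothness $(\beta_Y,\beta_X)$. Their main theorem bounds the average $1$-Wasserstein error by $n^{-1/\kappa_\alpha}$, up to logarithms, where
\[
\kappa_\alpha=\max\Big\{2+\frac{d_X}{\alpha_X},\ \frac{2\alpha_Y+d_Y+d_X\alpha_Y/\alpha_X}{\alpha_Y+1}\Big\}.
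\]
It assumes that the density is bounded below, that $G(\cdot,x)$ parametrizes a submanifold, and that
\begin{equation}\label{eq:compat}
\beta_Y\ge(\alpha_Y\vee1)+1,\qquad \beta_X\ge\alpha_X+\alpha_X/\alpha_Y .
\end{equation}
The network sizes depend on $(\alpha_X,\alpha_Y,d_X,d_Y)$.

The density lower bound is tied to the method of proof. Score matching is a least squares method, and Girsanov's theorem turns its $L_2$ error into a sampling error. A perturbation of size $\eps$ of a positive density costs about $\eps^2$ in squared score error, but it can cost about $\eps$ where the density is itself of size $\eps$. The $L_1$ score error has no such defect. We show that the sampler needs only $L_1$ accuracy, and that least squares training at a positive temperature provides it. Our results are as follows.

\begin{itemize}[itemsep=1pt,topsep=2pt,leftmargin=*]
\item For conditional densities of any anisotropic smoothness, the diffusion estimator is minimax-optimal in total variation and in $W_1$, with no lower bound on the density (Theorem~\ref{th:euclid}).
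\item For low-dimensional responses we need no lower bound, no encoder and no manifold. For all $\alpha_X,\alpha_Y,\beta_X>0$ and $\beta_Y\ge1$, the same estimator attains the $W_1$ rate
\[
n^{-1/(\kappa_\alpha\vee\kappa_\beta)},\qquad \kappa_\beta=2+\frac{d_X}{\beta_X}+\frac{(d_Y-2)_+}{\beta_Y},
\]
and this rate is minimax. Theorem~\ref{th:main} gives the corresponding result for every H\"older integral probability metric. If the density is bounded below, ordinary penalized score matching suffices.
\item On any cube of covariates, the error depends only on the regularity of the distribution near that cube, although the model is trained once on all the data (Theorem~\ref{th:local}).
\end{itemize}

\noindent{\bf Other related works.}
Tang and Yang \cite{TY25} found the minimax rates of distribution regression on smooth families of submanifolds of positive reach, using an estimator built for the purpose. Park, Moon and Kim \cite{PMK} obtained sharp Wasserstein rates that allow vanishing densities, for local averaging estimators and covariate smoothness at most one. For conditional diffusion models in Euclidean space, the optimal rates in \cite{FYWC,CJKS} rest on lower bounds for the density.

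Without covariates, optimal rates for diffusion models go back to Oko, Akiyama and Suzuki \cite{OAS}. They were extended to positive densities on manifolds in \cite{TY24,ADR,FSLN}; the last two papers also track the ambient dimension, which we do not. Vanishing densities are treated up to smoothness two in \cite{ZYLL,GJ}, and under shape constraints in \cite{SAL25}. General low-dimensional supports are treated in \cite{CBB}, at rates that do not benefit from smoothness. Yakovlev and Puchkin \cite{YP} study score matching for noisy H\"older images of a uniform variable, with no condition on the reach. The exponent $\beta_Y/(2\beta_Y-2+d_Y)$ for noiseless images appears in the work of St\'ephanovitch, Aamari and Levrard on adversarial estimators \cite{SAL24}. The sources of our techniques are given in Section~\ref{sec:high}.

\section{Conditional Diffusion Model and its Training}

We first describe the sampler and then the two training rules. All tuning parameters depend on $n$ alone. Put
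\[
m=\lceil\log^2n\rceil,\quad \tau=4^{-m},\quad T=4^m,\quad I_i=[4^i,4^{i+1}),\quad s_i=2^i\wedge1\qquad(-m\le i<m).
\]

\subsection{Conditional forward-backward diffusion}

The forward process adds a Brownian motion to $Y$. Let $\xi$ be an independent standard Gaussian vector, and let $p_t(\cdot\,|\,x)$ be the density of $Y+\sqrt t\,\xi$ given $X=x$. The conditional score is encoded by the denoiser \cite{Vincent}
\[
\eta(w,x,t)=\E[\xi\mid Y+\sqrt t\,\xi=w,\ X=x]=-\sqrt t\,\nabla\log p_t(w\,|\,x).
\]
Given estimates $\phi_i$ of $\eta$, set $S(w,x,t)=-\phi_i(w,x,t)/\sqrt t$ for $t\in I_i$, and $S=0$ for $t<\tau$. The backward process is
\begin{equation}\label{eq:back}
{\rm d}\lY_r=S(\lY_r,x,T-r)\dd r+{\rm d}B_r,\qquad \lY_0\sim\mathcal N(0,(1+T)I).
\end{equation}
The estimator $\wh\mu_{Y|x}$ is the law of the projection of $\lY_T$ onto the centered ball of radius $m$. This is the variance-exploding form of the model \cite{Song}. The Ornstein--Uhlenbeck form used in \cite{TLY}, with transitions $\mathcal N(m_ty,\sigma_t^2I)$, reduces to it on dividing the state by $m_t$ and taking $\sigma_t^2/m_t^2$ as the time variable.

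\subsection{Neural network class and conditional score matching}

\noindent\textbf{Definition} (neural network class): A network $\phi$ of size $|\phi|=R$ is a list of $R$ units. Each unit computes $au+bu'$ or $\operatorname{ReLU}(au+bu')$, where $a,b\in\{0,\pm\frac12,\pm1\}$ and each of $u,u'$ is an input coordinate, the constant $1$ or an earlier unit. The output consists of the last $D_Y$ units, clipped to $[-m,m]$. We write $\Phi$ for the finite set of networks of size at most $2n$.

\medskip
These are sparse ReLU networks with skip connections, quantized weights and unrestricted depth. On $I_i$ we use the denoising loss and its penalized empirical version,
\[
\ell_i(\phi;x,y)=\E\big\|\phi(y+\sqrt t\,\xi,x,t)-\xi\big\|^2,\qquad
\mathcal K_i(\phi)=m^{-3}\sum_{j=1}^n\ell_i(\phi;X_j,Y_j)+m|\phi|,
\]
where $t$ is uniform on $I_i$. Up to normalization, $\ell_i$ is the score matching loss of \cite{TLY} with weight equal to the noise variance. The \emph{penalized estimator} takes for $\phi_i$ a minimizer of $\mathcal K_i$ over $\Phi$. The \emph{tempered estimator} draws $\phi_i$ from the Gibbs distribution \cite{Catoni} on $\Phi$, whose weights are proportional to $e^{-\mathcal K_i(\phi)}$.

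\section{Main Theoretical Results}

For $a>0$, the $C^a$ norm controls the derivatives up to order $\lceil a\rceil-1$ and the H\"older seminorm of exponent $a+1-\lceil a\rceil$ of the highest ones. Thus $C^1$ means bounded and Lipschitz. We let $C^0$ denote the bounded measurable functions. A function $F(z,x)$, with $z$ in a cube and $x\in\R^{D_X}$, belongs to $C_L^{a,b}$ if $\|F(\cdot,x)\|_{C^a}\le L$ for all $x$ and $\|F(z,\cdot)\|_{C^b}\le L$ for all $z$. No mixed derivatives are required.

Throughout, $n$ is sufficiently large, and $\tO$ hides a constant times a power of $\log n$. Constants, powers and the threshold for $n$ depend only on the dimensions, the smoothness indices, $\gamma$, and the constants $L,r_0$ below.

Errors are measured in the metrics
\[
d_\gamma(\mu,\nu)=\sup\Big\{\int f\dd(\mu-\nu):\ \|f\|_{C^\gamma}\le1\Big\},\qquad\gamma\ge0 .
\]
Here $d_0$ is twice the total variation distance, and $d_1\le W_1\le Cm\,d_1$ on the ball of radius $m$.

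For $\gamma\le1$ our estimator is the output of the sampler, and we put $\wh\mu^\gamma_{Y|x}=\wh\mu_{Y|x}$. For $\gamma>1$ we also use the intermediate states of the same sampler. Let $\wh q_{j|x}$ be the law of $\lY_{T-4^j}+2^j\xi$, and let $\wh\mu^\gamma_{Y|x}$ minimize
\begin{equation}\label{eq:post}
\nu\longmapsto\sum_{j=-m}^02^{j\gamma}\,d_0\big(\nu*\mathcal N(0,2\cdot4^jI),\ \wh q_{j|x}\big)
\end{equation}
to within $1/n$ over a fixed countable, weakly dense set of laws on the ball of radius $m$. In both cases we write
\[
\mathcal L_\gamma(x)=d_\gamma(\wh\mu^\gamma_{Y|x},\mu^*_{Y|x}).
\]
Let $\M_X$ be the support of the covariate distribution $\mu_X^*$, and let $\M=\{(x,y):x\in\M_X,\ y\in\operatorname{supp}\mu^*_{Y|x}\}$. Our condition on the covariate is that of \cite{TLY}.

\medskip
\noindent\textbf{Assumption A} (intrinsic dimension of $\M_X$): $\M_X\subset[-L,L]^{D_X}$, and its intersection with any cube of side $r$ can be covered by $L(1+r/k)^{d_X}$ cubes of side $k$, for all $r,k>0$.

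\subsection{Density regression in Euclidean space without a lower bound}

\noindent\textbf{Assumption B} (smooth conditional density): There is a function in $C_L^{\alpha_Y,\alpha_X}$ that equals, for each $x\in\M_X$, the density of $\mu^*_{Y|x}$, a distribution on $[-1,1]^{D_Y}$.

\begin{theorem}[Density regression in Euclidean space]\label{th:euclid}
Suppose Assumptions A and B hold with $\alpha_X,\alpha_Y>0$. For every $\gamma\ge0$, the tempered estimator satisfies
\[
\E\int\mathcal L_\gamma\dd\mu_X^*=\tO\Big(n^{-\frac{\alpha_X}{2\alpha_X+d_X}}+n^{-\frac{\alpha_Y+\gamma}{2\alpha_Y+D_Y+d_X\alpha_Y/\alpha_X}}\Big).
\]
\end{theorem}

\begin{remark}
These are the minimax rates \cite{TY25}. For $\gamma\in\{0,1\}$ and $d_X=D_X$ they are the rates of \cite[Theorem 1]{TLY}, now obtained adaptively and for densities that may vanish. The expectation includes the draw of the networks. By Jensen's inequality, our proofs also cover the deterministic estimator that replaces each $\phi_i$ by its Gibbs average.
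\end{remark}

\subsection{High-dimensional distribution regression with low-dimensional decoders}

\noindent\textbf{Assumption C} (local decoders): Each $\mu^*_{Y|x}$ is supported in the centered ball of radius $L$. For every $(x_0,y_0)\in\M$ there are at most $L$ pairs $(G,v)$ of functions on $[0,1]^{d_Y}\times\R^{D_X}$, with $G\in C_L^{\beta_Y,\beta_X}$ taking values in $\R^{D_Y}$ and $v\in C_L^{\alpha_Y,\alpha_X}$, such that
\[
\mu^*_{Y|x}=\sum_{(G,v)}G(\cdot,x)_\#\big[v(z,x)\dd z\big]\quad\text{on the ball }\mathbb B(y_0,r_0)
\]
for all $x\in\M_X$ with $\|x-x_0\|<r_0$. We say that \emph{positivity} holds if moreover, for these $x$, we have $v(z,x)\ge1/L$ whenever $G(z,x)\in\mathbb B(y_0,r_0)$.

\medskip
After shrinking and rescaling the charts, Assumption D of \cite{TLY} is the case of a single pair, with positivity, in which $G(\cdot,x)$ is an embedding. Assumption C also allows boundaries, cusps, crossings, components that merge as $x$ varies, and decoders whose rank drops. Define
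\begin{equation}\label{eq:rate}
\begin{aligned}
\mathcal E_\gamma(n)={}&n^{-\frac{\alpha_X}{2\alpha_X+d_X}}+n^{-\frac{\alpha_Y+\gamma}{2\alpha_Y+d_Y+d_X\alpha_Y/\alpha_X}}\\
&+n^{-\frac{\beta_X}{2\beta_X+d_X}}+n^{-\frac{\beta_Y-1+\gamma}{2\beta_Y-2+d_Y+d_X\beta_Y/\beta_X}}+n^{-\frac{\gamma}{d_Y/\beta_Y+d_X/\beta_X}} .
\end{aligned}
\end{equation}

\begin{theorem}[Distribution regression for all smoothness levels]\label{th:main}
Let $\alpha_X,\alpha_Y,\beta_X,\gamma>0$ and $\beta_Y\ge1$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Under Assumptions A and C, the tempered estimator satisfies $\E\int\mathcal L_\gamma\dd\mu^*_X=\tO(\mathcal E_\gamma(n))$.
\item If positivity also holds, the penalized estimator satisfies $\int\mathcal L_\gamma\dd\mu^*_X=\tO(\mathcal E_\gamma(n))$ with probability at least $1-n^{-1}$.
\item Let $1\le d_X\le D_X$ and $1\le d_Y<D_Y$ be integers, let $L$ be large and let $r_0$ be small. For every estimator $\check\mu$ there is a distribution satisfying Assumptions A and C, with positivity, for which
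\[
\E\int d_\gamma(\check\mu_{Y|x},\mu^*_{Y|x})\dd\mu_X^*(x)\ge c\,\mathcal E_\gamma(n).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\gamma\ge1$ the fifth term of \eqref{eq:rate} is at most the fourth, and $\mathcal E_1(n)\asymp n^{-1/(\kappa_\alpha\vee\kappa_\beta)}$. Hence the rate of \cite[Theorem 2]{TLY} is attainable in this model if and only if $\kappa_\beta\le\kappa_\alpha$. Condition \eqref{eq:compat} is strictly stronger. For example, if $d_Y\le2$, it is necessary and sufficient that $\beta_X\ge\alpha_X$, and the decoder need only be Lipschitz in $z$.
\end{remark}

\begin{remark}\label{rk:three}
The first two terms of \eqref{eq:rate} come from the density. The next two come from motion of the decoder along the support, and the last from motion across it. Under \eqref{eq:compat} the third and fourth terms are dominated by the first two. The sampler then attains the three-term rate of \cite{TY25} for all $\gamma\in(0,1]$ at once. Part (c) concerns general decoders; we do not claim it for the smaller class in which every decoder is a graph over a tangent plane.
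\end{remark}

\subsection{Adaptation to subpopulations}

An average over $\mu_X^*$ says little about a rare group of covariates, and its rate is dictated by the least regular part of the model. The tempered estimator admits a local guarantee. Let $\mathcal E^0_\gamma$ denote \eqref{eq:rate} with $d_X=0$.

\begin{theorem}[Local adaptivity]\label{th:local}
Suppose Assumption A holds. Let $U$ be a cube of side $r\in[1/n,1]$ centered in $\M_X$, let $2U$ be the concentric closed cube of side $2r$, and suppose $P=\mu_X^*(2U)\ge1/n$. Suppose that Assumption C holds with $\M_X$ replaced by $\M_X\cap2U$, with indices as in Theorem~\ref{th:main}. Nothing is assumed about $\mu^*_{Y|x}$ for $x\notin 2U$. Then the tempered estimator satisfies
\[
\frac1P\,\E\int_U\mathcal L_\gamma\dd\mu_X^*=\tO\Big(\mathcal E_\gamma\big(nPr^{-d_X}\big)+\mathcal E^0_\gamma(nP)\Big).
\]
\end{theorem}

\begin{remark}
Suppose $d_X>0$ and $\mu_X^*(U)\asymp P\asymp r^{d_X}$. Then the average error given $X\in U$ is $\tO(\mathcal E_\gamma(n))$ for all $r\ge n^{-c}$, where $c>0$ depends on the indices. The smoothness and the response dimension in this rate are those valid on $2U$.
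\end{remark}

\subsection{Proof highlights}\label{sec:high}

As in \cite{OAS,TLY}, we bound approximation, estimation and sampling errors on each interval $I_i$. Write $\E_i$ for expectation over a fresh pair $(X,Y)$, a uniform $t\in I_i$ and $\xi$, with all functions evaluated at $(Y+\sqrt t\,\xi,X,t)$. We write $\|\cdot\|_1$ for the $\ell_1$ norm on $\R^{D_Y}$.

\begin{lemma}[Score approximation]\label{le:approx}
Suppose Assumption C holds with $\beta_Y\ge1$, and let $\mathcal C(k)$ be the number of cubes of side $k$ needed to cover $\M_X\subset[-L,L]^{D_X}$. For $\eps\in[1/n,1]$ and $s=s_i$, put
\[
N_\alpha=\mathcal C\big(\eps^{1/\alpha_X}\big)\big(s\vee\eps^{1/\alpha_Y}\big)^{-d_Y},\qquad
N_\beta=\mathcal C\big((\eps s)^{1/\beta_X}\big)\big(s\vee(\eps s)^{1/\beta_Y}\big)^{-d_Y}.
\]
There is a network $\psi$ of size $\tO(N_\alpha+N_\beta)$ with $\E_i\|\psi-\eta\|_1=\tO(\eps)$. Under positivity, also $\E_i\|\psi-\eta\|^2=\tO(\eps^2)$. Under Assumption B instead of C, the first bound holds with $d_Y=D_Y$ and size $\tO(N_\alpha)$.
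\end{lemma}

The density and the decoder are stored on separate grids, so their costs add. Detail finer than the noise level is compressed by moment matching, a device familiar from Gaussian mixtures \cite{GvdV}. Below the grid scale there is no projection onto a manifold to approximate. Instead we compute Gaussian integrals over arbitrary polynomial images by small circuits, using the structure theory of subanalytic integrals.

\begin{lemma}[Oracle inequalities]\label{le:oracle}
Let the law of $(X,Y)$ be arbitrary, and let $\psi$ be any network.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Let $\omega:\R^{D_X}\to[0,1]$ be computed by $|\omega|$ units, and let $\E\,\omega(X)\le P\le1$. The tempered estimator satisfies
\[
\E\,\E_i\big[\omega\|\phi_i-\eta\|_1\big]\le C\,\E_i\big[\omega\|\psi-\eta\|_1\big]+Cm^3\sqrt{\frac{P(|\psi|+|\omega|+m)}n}.
\]
\item With probability at least $1-e^{-m}$, the penalized estimator satisfies
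\[
\E_i\|\phi_i-\eta\|^2\le4\,\E_i\|\psi-\eta\|^2+4m^4|\psi|/n .
\]
\end{enumerate}
\end{lemma}

Part (b) is standard complexity regularization \cite{Barron}. Part (a) is the main new step: both sides are in $L_1$, although the loss is quadratic. Appending a copy of $\psi$ to a network lets it take a small step towards $\psi$, so a trained network cannot gain much from such a step. This idea comes from the work of B{\l}asiok, Gopalan, Hu, Kalai and Nakkiran on multicalibration \cite{BGHKN}. Uniform convergence would then cost the size of the trained network, which may be far larger than $|\psi|$. We use instead the stability of Gibbs distributions under removal of one observation, as in \cite{MT}. The resulting error is a small multiple of the quantity being bounded.

\begin{lemma}[$L_1$ accuracy suffices for sampling]\label{le:sample}
Let the $\phi_i$ be Lipschitz functions with values in $[-m,m]^{D_Y}$, and let $\gamma>0$. If $\mu^*_{Y|x}$ is supported in the centered ball of radius $L$, then
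\[
\mathcal L_\gamma(x)\le Cm^2\sum_is_i^\gamma\;\E_i\big[\|\phi_i-\eta\|_1\,\big|\,X=x\big]+C/n .
\]
Under Assumption B this holds for all $\gamma\ge0$.
\end{lemma}

Here Girsanov's theorem is replaced by the backward Kolmogorov equation, which was used for diffusion models in \cite{MZK}. Our gradient estimate uses only the bound on the drift, and not its Lipschitz constant. The appendices prove the three lemmas and then the theorems.

\section{Conclusion}

The optimality of conditional diffusion models does not depend on a density lower bound, a manifold structure or a relation between the two kinds of smoothness. One training rule adapts to all the parameters, and does so locally in the covariate. Several questions remain. We do not know whether the penalized minimizer is optimal without positivity, or whether the step \eqref{eq:post} can be omitted for $\gamma>1$. Our constants and logarithmic factors depend on the ambient dimensions. Finally, as in \cite{TLY}, the results are statistical and do not address the cost of training or of discretizing the sampler.

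\appendix

\section{Proof of Lemma~\ref{le:approx}}

In the appendices we write $d=d_Y$ and $D=D_Y$.

\subsection{Gaussian integrals over polynomial images}

We use four known facts about globally subanalytic sets and functions, called subanalytic below. They include the semialgebraic ones and are closed under first-order definitions.

\begin{enumerate}[label=(S\arabic*),itemsep=1pt]
\item If $f(a,z)$ is subanalytic and integrable in $z$ for every $a$, then $\int f(a,z)\dd z$ is a polynomial in subanalytic functions of $a$ and logarithms of positive subanalytic functions of $a$ (\cite{CLR}; \cite[Theorem 1.3]{CM}).
\item A subanalytic function is given piecewise by finitely many terms built from real constants, arithmetic operations, roots and restricted analytic functions. The pieces are defined by sign conditions on such terms (\cite{DvdD}; \cite[Section 2]{DMM}). A restricted analytic function is analytic near $[-1,1]^l$ and is set to zero outside this cube. Undefined inverses and roots are set to zero.
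\item A subanalytic function on $\R^p$ is continuous and has locally constant sign in $\{-,0,+\}$ outside a closed subanalytic set of dimension less than $p$. A subanalytic function of one variable is $O(\rho^{-C})$ as $\rho\downarrow0$, for some $C$ \cite{DM}.
\item Let $\Sigma\subset\R^p$ be subanalytic of dimension less than $p$. If any cube is divided into $K^p$ equal subcubes, at most $C_\Sigma K^{p-1}$ of them meet $\Sigma$ \cite[Chapter 5]{YC}.
\end{enumerate}

\begin{lemma}\label{le:int}
Fix $d$ and $q$. For every $k\ge2$ there is a Boolean circuit with $k^{O(1)}$ gates that does the following. Its input is a pair of polynomials $A,B$ in $d$ variables, of degree at most $q$, with coefficients in $2^{-k}\mathbb Z\cap[-2^k,2^k]$. If $B\ge-1$ on $[0,1]^d$, it returns $\int_{[0,1]^d}Ae^{-B}\dd z$ with error at most $2^{-k}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the boundary of $\{\operatorname{Re}\theta\ge-2,\ |\operatorname{Im}\theta|\le1\}$. Every real $b\ge-1$ is at distance at least $1$ from $\Gamma$, and $e^{-b}=\frac1{2\pi{\rm i}}\int_\Gamma e^{-\theta}(\theta-b)^{-1}\dd\theta$. Truncate $\Gamma$ at $\operatorname{Re}\theta=K$ and apply the $K$-point Gauss rule on each unit segment. The integrand is analytic and uniformly bounded within distance $1/2$ of each segment. Hence, uniformly in $b\ge-1$,
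\[
e^{-b}=\sum_{l\le CK^2}c_l\,\frac{\bar\theta_l-b}{|\theta_l-b|^2}+O(e^{-cK}),\qquad \theta_l\in\Gamma,\quad|c_l|\le C .
\]
Take $K$ to be a large multiple of $k$. It then suffices to compute
\[
F(a)=\int_{[0,1]^d}\frac{A'(z)}{\max\{B'(z),1\}}\dd z
\]
to accuracy $2^{-C_1k}$ for $\|a\|\le2^{C_1k}$, where $a\in\R^p$ lists the coefficients of two polynomials $A',B'$ of degree at most $2q$. The function $F$ does not depend on $k$, and it is $2^{O(k)}$-Lipschitz on the ball of radius $2^{C_1k+1}$.

By (S1) and (S2), $F$ is evaluated by a fixed finite program. The program computes finitely many subanalytic terms, tests their signs, and finally takes logarithms, products and sums. Let $g$ range over all these terms and their subterms, including the terms that test whether an argument of a restricted analytic function lies in $[-1,1]$. Let $\Sigma$ be the union of their exceptional sets from (S3). On the compact set
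\[
E_\rho=\{a:\ \|a\|\le1/\rho,\ \operatorname{dist}(a,\Sigma)\ge\rho\},
\]
each function $|g|+|g|^{-1}$, with $0^{-1}=0$, is continuous. Its maximum is a subanalytic function of $\rho$, so it is at most $\rho^{-C}$ for small $\rho$. Thus on $E_\rho$ every $g$ is either zero or has modulus in $[\rho^C,\rho^{-C}]$.

Run the program with $C'\log(1/\rho)$ bits, where $C'$ is large, and treat values of $g$ below $\rho^C/2$ in modulus as zero. By induction along the program, all sign tests are correct on $E_\rho$, and each operation multiplies the error by at most $\rho^{-O(1)}$. So $F$ is obtained on $E_\rho$ with error at most $\rho$. Arithmetic, roots and logarithms have circuits of size polynomial in the number of bits. So does a fixed restricted analytic function, by hard-wiring its Taylor coefficients on a finite cover of the cube.

Finally, take $\rho=2^{-C_2k}$ with $C_2$ large, and run the circuit at the points $a+3\rho j$ for $j\in\{1,\dots,K_0\}^p$. By (S4), if the constant $K_0$ is large, more than half of these points lie in $E_\rho$. The median of the outputs is then within $2^{-C_1k}$ of $F(a)$.
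\end{proof}

\subsection{Construction of the network}

If $\eps>1/m$, take $\psi=0$. So assume $\eps\le1/m$.

\medskip\noindent\emph{Step 1: localization.}
Fix a finite smooth partition of unity $\{\rho\}$ on the ball of radius $L$, with supports of diameter at most $r_0/4$. Divide the covariate space into dyadic cubes $Q_0$ of a fixed side, such that the tripled cube $3Q_0$ has diameter less than $r_0$. Whenever $3Q_0\times\operatorname{supp}\rho$ meets $\M$, apply Assumption C at a point $(x_0,y_0)$ of the intersection. For $x\in3Q_0\cap\M_X$ this gives
\[
\mu^*_{Y|x}=\sum G(\cdot,x)_\#\big[u(z,x)v(z,x)\dd z\big],\qquad u=\rho\circ G\in C_C^{\beta_Y,\beta_X},
\]
with a bounded number of terms. Put $\Psi(a)=(1,a)e^{-\|a\|^2/2}\in\R^{1+D}$ and
\[
J=(J_0,J_1)=\sum\int\Psi\Big(\frac{w-G}{\sqrt t}\Big)uv\dd z,\qquad
\bar J=\sum\int e^{-\frac{\|w-G\|^2}{2t}}\,\mathbf 1\{G\in\mathbb B(y_0,r_0)\}\dd z .
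\]
Then $\eta=J_1/J_0$ and $p_t(w\,|\,x)=(2\pi t)^{-D/2}J_0$. Consequently
\begin{equation}\label{eq:Jbar}
\int\frac{\bar J}{J_0}\,p_t(w\,|\,x)\dd w\le C,\qquad\text{and under positivity}\quad\bar J\le CJ_0 .
\end{equation}
Under Assumption B there is one term, with $G(z)=2z-1$ and $u=1$, and we drop the indicator from $\bar J$.

\medskip\noindent\emph{Step 2: interpolation.}
Each term has two factors: $F=v$, with tolerance $\delta_F=\eps$, and $F=(G,u)$, with tolerance $\delta_F=\eps s$. If $F$ has smoothness $(a_Y,a_X)$, let $h_F$ and $k_F$ be the largest powers of two below $c\delta_F^{1/a_Y}$ and $c\delta_F^{1/a_X}$, where $c$ is a small constant. Call $F$ \emph{resolved} if $h_F\ge s$.

On dyadic covariate cubes of side $k_F$, replace $F$ by its tensor-product Lagrange interpolant in $x$, of degree $\lceil a_X\rceil$ in each variable. If $F$ is resolved, also interpolate in $z$, with degree $\lceil a_Y\rceil$, on dyadic cubes of side $h_F$. Call the result $\wt F$. The interpolation operators $\Pi_x,\Pi_z$ have bounded norm and reproduce Taylor polynomials. Since $F-\Pi_z\Pi_xF=(F-\Pi_zF)+\Pi_z(F-\Pi_xF)$, we get $\|\wt F-F\|_\infty\le C\delta_F$ in both cases. Under Assumption B the factor $(G,u)$ is kept exactly; it counts as resolved with $h_F=1$ and needs no storage.

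Let $x\in\M_X$, $t\in I_i$ and $\|w\|\le4^m$. Let $(w',x',t')$ be within $2^{1-m^3}$ of $(w,x,t)$ in each coordinate, and use the representation attached to the cube $Q_0$ containing $x'$. Define $\wt J$ as $J$, with the interpolants in place of $G,u,v$ and with $(w',x',t')$ in place of $(w,x,t)$. We claim that
\begin{equation}\label{eq:Jerr}
\|\wt J-J\|\le Cm^2\eps\,\bar J+Ce^{-m^2/4}.
\end{equation}
Since $\sqrt t\ge s$, the two arguments $a,\wt a$ of $\Psi$ differ by $O(\eps)$, and so do the weights $uv$ and $\wt u\wt v$. If $\|a\|\le m$, the integrands differ by at most $Cm^2\eps e^{-\|a\|^2/2}$, because $m\eps\le1$. If $\|a\|>m$, both are $O(e^{-m^2/4})$. If $G(z,x)\notin\mathbb B(y_0,r_0)$, both vanish: the relevant interpolation nodes are within $O(c)$ of $(z,x)$, so $u=0$ at all of them. This proves \eqref{eq:Jerr}.

\medskip\noindent\emph{Step 3: a circuit for $\wt J$.}
We compute $\wt J$ with error $O(e^{-m^2})$ from tables of $\tO(N_\alpha+N_\beta)$ bits. Numbers are stored with $O(m^3)$ bits. This is enough, because the explicit formulas below are $2^{O(m)}$-Lipschitz in the stored values.

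For each resolved factor, store its interpolation values. The table has one row for each of the $O(\mathcal C(k_F))$ covariate cubes within distance $k_F$ of $\M_X$, and $O(h_F^{-d})$ numbers in each row. This is $O(N_\alpha)$ numbers for $v$, and $O(N_\beta)$ for $(G,u)$.

Suppose first that both factors are resolved. On each latent cube of side $\min_Fh_F$, the functions $\wt G,\wt u,\wt v$ are polynomials in $z$ of bounded degree. After rescaling this cube to $[0,1]^d$, each coordinate of the integrand has the form $Ae^{-B}$, where $B\ge0$ and the coefficients are at most $2^{O(m)}$. Apply Lemma~\ref{le:int} with $k=m^3$ and sum over the cubes.

Otherwise, let $k_*$ be the smallest $k_F$ among the unresolved factors. Fix a dyadic latent cube $Z$ of side $s$ and a dyadic covariate cube $Q$ of side $k_*$. Let $\Theta(z)$ list $z$ and the values $F(z,x_l)$, where $F$ is unresolved and $x_l$ runs over the interpolation nodes of the $k_F$-cube containing $Q$. This vector has bounded dimension. For each $x'\in Q$, the functions $\wt G,\wt u,\wt v$ are, on $Z$, polynomials of bounded degree in $\Theta(z)$.

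Since $G$ is Lipschitz in $z$, the oscillation of $\wt G$ on $Z$ is $O(s)$. So the argument of $\Psi$ stays in a ball of bounded radius. The function $\Psi$ extends to an entire function that is bounded on every strip $\{\|\operatorname{Im}a\|\le C\}$. By Cauchy's estimates, its Taylor polynomial of degree $m^2$ has error $O(e^{-m^2})$ on such a ball, whatever the center. The integrand is therefore within $O(e^{-m^2})$ of a polynomial in $\Theta(z)$ of degree at most $Cm^2$.

There are $m^{O(1)}$ monomials of this degree. By Carath\'eodory's theorem, some probability measure on $m^{O(1)}$ points $z_j\in Z$ gives all of them the same mean as the uniform distribution on $Z$. This single quadrature rule has error $O(e^{-m^2})$ for all $w'$, $t'$ and $x'\in Q$. Store its weights and the vectors $\Theta(z_j)$; with the resolved table, if any, they determine the integrand at the nodes. In total this takes $\tO(\mathcal C(k_*)s^{-d})=\tO(N_\alpha+N_\beta)$ bits.

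In both cases the circuit reads one row of each table, selected by $x'$. Comparing $x'$ with all row labels and masking the other rows costs $\tO(N_\alpha+N_\beta)$ gates. The circuit then spends $m^{O(1)}$ gates on each of $O(N_\alpha+N_\beta)$ latent cubes. Call the result $\wh J$. The final output is $\wh J_1/\max\{\wh J_0,\zeta/2\}$, clipped to $[-m,m]^D$, where $\zeta=2^{-(D+2)m}$.

\medskip\noindent\emph{Step 4: from the circuit to a network.}
A Boolean gate takes $O(1)$ units, since $a\wedge b=\operatorname{ReLU}(a+b-1)$ and $\neg a=1-a$. To digitize the input, add a shift $\theta\in[0,2^{-m^3})\cap2^{-2m^3}\mathbb Z$ to each coordinate. Then extract binary digits one at a time, down to $2^{-m^3}$, using ramps of width $2^{-2m^3}$ in place of thresholds. This takes $m^{O(1)}$ units. It is exact unless a shifted coordinate is within $2^{-2m^3}$ of $2^{-m^3}\mathbb Z$. Averaging over $\theta$ shows that, for some fixed $\theta$, this event has probability $O(2^{-m^3})$. Converting the output digits to real numbers is an affine operation. We obtain a network $\psi$ of the stated size.

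\medskip\noindent\emph{Step 5: the error.}
Consider the event that digitization is exact, $\|\xi\|\le m$, $\|\eta\|\le m$ and $J_0\ge\zeta$. The second and third conditions fail with probability $O(e^{-m^2/4})$; for $\eta$ this follows from conditional Jensen's inequality. Also
\[
\mathbb P(\|\xi\|\le m,\ J_0<\zeta\mid x,t)\le C\zeta\,t^{-D/2}(L+m\sqrt t)^D=O(4^{-m}).
\]
By the Cauchy--Schwarz inequality, the complement of the event contributes $O(m^22^{-m})=O(\eps^2)$ to both errors.

On the event, \eqref{eq:Jerr} gives $\|\wh J-J\|\le\vartheta J_0$ with $\vartheta=Cm^2\eps(1+\bar J/J_0)$. If $\vartheta\le1/2$, then $\wh J_0\ge\zeta/2$ and $\|\wh J_1/\wh J_0-\eta\|\le2\vartheta(1+\|\eta\|)$. If $\vartheta>1/2$, we use $\|\psi-\eta\|\le Cm$. In both cases
\[
\|\psi-\eta\|\le Cm^3\eps\,(1+\bar J/J_0).
\]
The lemma now follows from \eqref{eq:Jbar}.\qed

\section{Proof of Lemma~\ref{le:oracle}}

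Write $\lambda=m^{-3}$ and $\ell^j(\phi)=\ell_i(\phi;X_j,Y_j)$. Then $0\le\lambda\ell^j\le\lambda D(m+1)^2\le1$. Each unit of a network in $\Phi$ can be chosen in at most $50(2n+D_X+D+2)^2\le e^{m/2}$ ways. Hence, for $R\ge1$,
\begin{equation}\label{eq:kraft}
\sum_{\phi\in\Phi:\,|\phi|\ge R}e^{-m|\phi|}\le2e^{-mR/2}\le1 .
\end{equation}

\subsection{The tempered estimator}

Let $R=|\psi|+|\omega|+m$. The left side of (a) is at most $CmP$, so we may assume $m^4R\le nP$. Choose a power of two $\delta\le1$ within a factor $2$ of $m^2\sqrt{R/(nP)}$. For $\phi\in\Phi$, let $g_\phi$ be $\psi-\phi$ with each coordinate clipped to $[-\delta\omega(x),\delta\omega(x)]$. Put
\[
\phi'=\phi+g_\phi,\qquad \Delta_j(\phi)=\ell^j(\phi)-\ell^j(\phi').
\]
Each coordinate of $\phi'$ lies between those of $\phi$ and $\psi$, hence in $[-m,m]$. We realize $\phi'$ by appending to the list $\phi$ a fixed number $R'\le CR\le n$ of units. The map $\phi\mapsto\phi'$ is injective on lists.

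Let $\pi$ be the Gibbs distribution, and let $\pi^-$ be the one computed without the first observation. We write $\pi[\cdot]$ for the average over $\phi$, and put
\[
V=\E\,\pi^-\big[\E_i\,\omega\|\phi-\psi\|_1\big],\qquad e_\psi=\E_i\,\omega\|\psi-\eta\|_1 .
\]

\noindent\emph{Step 1: the empirical gain is small.}
If $|\phi|\le n$, then $\phi'\in\Phi$ and
\[
\pi(\phi)\,e^{\lambda\sum_j\Delta_j(\phi)}=e^{mR'}\pi(\phi').
\]
The normalizing constant of $\pi$ is at least $e^{-n-mD}$, so \eqref{eq:kraft} gives $\pi(|\phi|>n)\le e^{-n}$. Since $\lambda\sum_j\Delta_j\le n$ always holds, injectivity yields $\pi[e^{\lambda\sum_j\Delta_j}]\le e^{mR'}+1$. By Jensen's inequality and exchangeability,
\begin{equation}\label{eq:g1}
\E\,\pi[\Delta_1]\le\frac{2mR'}{\lambda n}\le C\delta^2P .
\end{equation}

\noindent\emph{Step 2: removing one observation.}
The density of $\pi$ with respect to $\pi^-$ is $e^{-h}/\pi^-[e^{-h}]$, where $h(\phi)=\lambda(\ell^1(\phi)-\ell^1(\psi))\in[-1,1]$. Therefore $\pi\le e^2\pi^-$ and $\sum_\phi|\pi(\phi)-\pi^-(\phi)|\le C\pi^-[|h|]$. We have
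\[
\big|\|\phi-\xi\|^2-\|\psi-\xi\|^2\big|\le\|\phi-\psi\|_1(2m+2\|\xi\|_\infty).
\]
Splitting according to whether $\|\xi\|_\infty\le m$ gives
\[
|h(\phi)|\le4m^{-2}\,\E_{t,\xi}\|(\phi-\psi)(Y_1+\sqrt t\,\xi,X_1,t)\|_1+Ce^{-m^2/4}.
\]
Moreover $|\Delta_1(\phi)|\le Cm\delta\,\omega(X_1)$ for every $\phi$. As $\pi^-$ is independent of $(X_1,Y_1)$ and $me^{-m^2/4}\le\delta$, we obtain
\begin{equation}\label{eq:g2}
\big|\E\,\pi[\Delta_1]-\E\,\pi^-[\Delta_1]\big|\le C\delta V/m+C\delta^2P .
\end{equation}

\noindent\emph{Step 3: the population gain controls the $L_1$ distance.}
If $g$ is the real number $b$ clipped to $[-a,a]$, then $2gb-g^2\ge2a|b|-a^2$. For fixed $\phi$, conditioning on the input of the network gives
\begin{align*}
\E\,\Delta_1(\phi)&=\E_i\big[2\langle g_\phi,\psi-\phi\rangle-\|g_\phi\|^2+2\langle g_\phi,\eta-\psi\rangle\big]\\
&\ge2\delta\,\E_i\,\omega\|\psi-\phi\|_1-D\delta^2P-2\delta e_\psi .
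\end{align*}
By independence, $\E\,\pi^-[\Delta_1]\ge2\delta V-D\delta^2P-2\delta e_\psi$. Together with \eqref{eq:g1} and \eqref{eq:g2}, this gives
\[
(2-C/m)V\le2e_\psi+C\delta P .
\]
Since $\pi\le e^2\pi^-$, the left side of (a) is at most $e^2(V+e_\psi)$. This proves (a).

\subsection{The penalized estimator}

We may assume $\psi\in\Phi$, since otherwise the bound is trivial. Put $\mathsf e(\phi)=\E_i\|\phi-\eta\|^2$ and $\Lambda_j(\phi)=\ell^j(\phi)-\ell^j(\psi)$. Then $\E\Lambda_j=\mathsf e(\phi)-\mathsf e(\psi)$, and by the Cauchy--Schwarz inequality $\E\Lambda_j^2\le Cm^2(\mathsf e(\phi)+\mathsf e(\psi))$. Since $e^{-b}\le1-b+b^2$ for $|b|\le1$,
\[
\log\E\,e^{-\lambda\Lambda_j}\le-\lambda\big(\tfrac12\mathsf e(\phi)-2\mathsf e(\psi)\big).
\]
By Markov's inequality and \eqref{eq:kraft}, with probability at least $1-e^{-m}$ every $\phi\in\Phi$ satisfies
\[
\lambda n\big(\tfrac12\mathsf e(\phi)-2\mathsf e(\psi)\big)\le\lambda\sum_j\Lambda_j(\phi)+m|\phi|+m .
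\]
At a minimizer of $\mathcal K_i$ the right side is at most $m|\psi|+m$. This proves (b).\qed

\section{Proof of Lemma~\ref{le:sample}}

Fix $x$ and drop it from the notation. Put $e_i=\E_i[\|\phi_i-\eta\|_1\mid X=x]$. We first show that, for $\gamma\in[0,1]$ and $-m\le j\le0$,
\begin{equation}\label{eq:marg}
d_\gamma(\wh q_j,p_{2\cdot4^j})\le Cm^2\sum_{i\ge j}s_i^\gamma e_i+C2^{-m}.
\end{equation}
Set $S=0$ for $t<4^j$, so that $\wh q_j$ is the terminal law of \eqref{eq:back}. Let $\|f\|_{C^\gamma}\le1$ and $f_t(w)=\E[f(\lY_T)\mid\lY_{T-t}=w]$. Write $H_t$ for convolution with $\mathcal N(0,tI)$. Then $f_t=H_tf$ for $t\le4^j$, and
\[
\partial_tf_t=\tfrac12\Delta f_t+\langle S,\nabla f_t\rangle .
\]
The drift is bounded and Lipschitz on each $I_i$, and $H_{4^j}f$ is smooth. So the solution is classical on each interval, with bounded first and second spatial derivatives for $t\ge4^j/2$. We now bound its gradient quantitatively.

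Since $\|S(\cdot,t)\|\le Cm/\sqrt t$, the process started at noise level $t$ moves by at most $Cm\sqrt t$ in expectation. Hence $\|f_t-f\|_\infty\le Cm(t\wedge1)^{\gamma/2}$. We also have $\|\nabla H_rg\|_\infty\le C\|g\|_\infty/\sqrt r$ for bounded $g$, and $\|\nabla H_rf\|_\infty\le C(r\wedge1)^{\gamma/2}/\sqrt r$.

Fix $t\ge4^j$, put $h=ct/m^2$, and let $M=\sup_{0<r\le h}\sqrt r\,\|\nabla f_{t-h+r}\|_\infty<\infty$. Duhamel's formula reads
\[
f_{t-h+r}=H_rf_{t-h}+\int_0^rH_{r-r'}\big\langle S(\cdot,t-h+r'),\nabla f_{t-h+r'}\big\rangle\dd r' .
\]
Take gradients and use $\int_0^r(r'(r-r'))^{-1/2}\dd r'=\pi$. This gives
\[
M\le Cm(t\wedge1)^{\gamma/2}+Cm\sqrt{h/t}\;M .
\]
For small $c$ the last term is at most $M/2$. Therefore
\begin{equation}\label{eq:grad}
\|\nabla f_t\|_\infty\le Cm^2(t\wedge1)^{\gamma/2}/\sqrt t .
\end{equation}
Since $\partial_tp_t=\frac12\Delta p_t$, integration by parts gives, for $t\in I_i$ with $i\ge j$,
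\[
\frac{\rm d}{{\rm d}t}\int f_tp_t=\int\langle\nabla f_t,\,S-\nabla\log p_t\rangle\,p_t=\frac1{\sqrt t}\int\langle\nabla f_t,\eta-\phi_i\rangle\,p_t .
\]
By \eqref{eq:grad}, the integral of this over $I_i$ is at most $Cm^2s_i^\gamma e_i$ in absolute value. At $t=4^j$ we have $\int f_tp_t=\int fp_{2\cdot4^j}$. At $t=T$ we have $\int f_Tp_T=\int f\dd\wh q_j+O(2^{-m})$, because $p_T$ is within $CT^{-1/2}$ of $\mathcal N(0,(1+T)I)$ in total variation. This proves \eqref{eq:marg}.

\medskip\noindent\emph{The case $\gamma\le1$.}
Apply \eqref{eq:marg} with $j=-m$. For $\gamma>0$ we have $d_\gamma(p_{2\tau},\mu^*)\le C2^{-m\gamma}\le C/n$. Under Assumption B, a translation by $b$ changes the density, extended by zero, by $O(\|b\|^{\alpha_Y\wedge1})$ in $L_1$. So $d_0(p_{2\tau},\mu^*)\le C/n$ in that case. The final projection is $1$-Lipschitz and fixes $\mu^*$, so it does not increase the error.

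\medskip\noindent\emph{The case $\gamma>1$.}
Let $\|f\|_{C^\gamma}\le1$. Its Littlewood--Paley decomposition is $f=\sum_{j\le0}f^{(j)}$, where $f^{(j)}$ has spectrum in the ball of radius $2^{1-j}$ and $\|f^{(j)}\|_\infty\le C2^{j\gamma}$. If $\chi$ is smooth, compactly supported and equal to $1$ on the ball of radius $2$, then $\chi(\cdot)e^{\|\cdot\|^2}$ has an integrable Fourier transform. By scaling, $f^{(j)}=H_{2\cdot4^j}g_j$ with $\|g_j\|_\infty\le C2^{j\gamma}$. Thus, for any law $\nu$,
\[
d_\gamma(\nu,\mu^*)\le C\sum_{j=-m}^02^{j\gamma}d_0\big(\nu*\mathcal N(0,2\cdot4^jI),\,p_{2\cdot4^j}\big)+C2^{-m\gamma}.
\]
For $\nu=\wh\mu^\gamma$, the definition \eqref{eq:post} and the triangle inequality bound the sum by $2\sum_j2^{j\gamma}d_0(\wh q_j,p_{2\cdot4^j})+1/n$. Now apply \eqref{eq:marg} with exponent $0$, and use $\sum_{j\le i\wedge0}2^{j\gamma}\le Cs_i^\gamma$.\qed

\section{Proofs of the Theorems}

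\subsection{Upper bounds}

Put $a_0=d_X/\alpha_X$, $a=a_0+d/\alpha_Y$, $b_0=d_X/\beta_X$ and $b=b_0+d/\beta_Y$. For $N\ge1$ and $s\in(0,1]$, define
\begin{align*}
\eps_\alpha(s)&=\min\big\{(Ns^d)^{-1/(2+a_0)},\ N^{-1/(2+a)}\big\},\\
\eps_\beta(s)&=\min\big\{(Ns^{d+b_0})^{-1/(2+b_0)},\ (Ns^b)^{-1/(2+b)},\ 1\big\}.
\end{align*}
If $\eps_\alpha(s)\vee\eps_\beta(s)\le\eps<1$, then
\begin{equation}\label{eq:bal}
\eps^{-a_0}\big(s\vee\eps^{1/\alpha_Y}\big)^{-d}\le N\eps^2,\qquad(\eps s)^{-b_0}\big(s\vee(\eps s)^{1/\beta_Y}\big)^{-d}\le N\eps^2 .
\end{equation}
The functions $s^\gamma\eps_\alpha(s)$ and $s^\gamma\eps_\beta(s)$ are piecewise powers of $s$ and tend to zero as $s\to0$. Their breakpoints are, respectively,
\[
s_\alpha=N^{-\frac1{\alpha_Y(2+a)}}\qquad\text{and}\qquad s_\beta=N^{-\frac1{2\beta_Y-2+\beta_Yb}}\ \ge\ s_*=N^{-1/b},
\]
with $\eps_\alpha(s_\alpha)=s_\alpha^{\alpha_Y}$, $\eps_\beta(s_\beta)=s_\beta^{\beta_Y-1}$ and $\eps_\beta(s_*)=1$. The values of the first function at $1,s_\alpha$ and of the second at $1,s_\beta,s_*$ are exactly the five terms of $\mathcal E_\gamma(N)$. Hence
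\begin{equation}\label{eq:sup}
\sup_{0<s\le1}s^\gamma\big(\eps_\alpha(s)\vee\eps_\beta(s)\big)\le\mathcal E_\gamma(N).
\end{equation}

\noindent\emph{Theorem~\ref{th:main}(a) and (b).}
Take $N=n$ and $\eps_i=\eps_\alpha(s_i)\vee\eps_\beta(s_i)\ge n^{-1/2}$. If $\eps_i<1$, then Lemma~\ref{le:approx}, Assumption A and \eqref{eq:bal} give a network of size $\tO(n\eps_i^2)$ and error $\tO(\eps_i)$. Lemma~\ref{le:oracle}(a) with $\omega=1$ yields $\E\,\E_i\|\phi_i-\eta\|_1=\tO(\eps_i)$. If $\eps_i=1$ this bound is trivial. Lemma~\ref{le:sample} and \eqref{eq:sup} now prove (a). For (b), use the squared error bound of Lemma~\ref{le:approx}, Lemma~\ref{le:oracle}(b) and the Cauchy--Schwarz inequality. The failure probability is at most $2me^{-m}\le1/n$.

\medskip\noindent\emph{Theorem~\ref{th:euclid}.}
The same argument applies with $d=D$ and $\eps_i=\eps_\alpha(s_i)$. For every $\gamma\ge0$, the function $s^\gamma\eps_\alpha(s)$ attains its maximum at $1$ or at $s_\alpha$.

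\medskip\noindent\emph{Theorem~\ref{th:local}.}
We may assume $\mu_X^*(U)>0$. There is a piecewise linear $\omega$ with $\mathbf 1_U\le\omega\le\mathbf 1_{2U}$ and $|\omega|=O(m)$. Apply Lemma~\ref{le:approx} to the covariate distribution proportional to $\omega\mu_X^*$. Its support lies in $\M_X\cap2U$, so $\mathcal C(k)\le C(r^{d_X}k^{-d_X}+1)$. Let $\eps_i$ be the larger of two values of $\eps_\alpha(s_i)\vee\eps_\beta(s_i)$: the value for $N=nPr^{-d_X}$, and the value for $N=nP$ with $d_X$ replaced by $0$. Then $\eps_i\ge(nP)^{-1/2}$. If $\eps_i<1$, applying \eqref{eq:bal} to each of the two parts of $\mathcal C(k)$ gives a network $\psi$ with
\[
|\psi|=\tO(nP\eps_i^2),\qquad\E_i\,\omega\|\psi-\eta\|_1=\tO(P\eps_i).
\]
Lemma~\ref{le:oracle}(a) gives $\E\,\E_i\,\omega\|\phi_i-\eta\|_1=\tO(P\eps_i)$, which is again trivial if $\eps_i=1$. Integrate Lemma~\ref{le:sample} over $x\in U$ and apply \eqref{eq:sup} twice.\qed

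\medskip
We also verify the domination stated in Remark~\ref{rk:three}. Under \eqref{eq:compat} we have $\beta_X\ge\alpha_X$, so the third term is at most the first. At $s=s_\beta$ and $\eps=s^{\beta_Y-1}\le s^{\alpha_Y}$, we have $N\eps^2=(\eps s)^{-b_0}s^{-d}\le\eps^{-a_0}s^{-d}\le\eps^{-a}$. Thus $\eps\le\eps_\alpha(s)$, and the fourth term $s^\gamma\eps$ is at most the larger of the first two.

\subsection{Lower bound}

We use Assouad's lemma \cite[Theorem 2.12]{Tsybakov} in the following form. Consider models indexed by $\theta\in\{0,1\}^M$. Suppose that the distance between two models is at least $\Delta/M$ times their Hamming distance. Suppose also that changing one bit changes the law of the sample by at most $1/2$ in total variation. Then the minimax risk is at least $\Delta/8$.

Let $X$ be uniform on $[0,1]^{d_X}\times\{0\}$. Fix a compact smooth hypersurface of $\R^{d+1}\subset\R^D$, without boundary, whose intersection with $[-2,3]^{d+1}$ is $[-2,3]^d\times\{0\}$. Let $c_0$ be the density of its uniform distribution. We modify this distribution over $[0,1]^d$ only.

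Let $\varphi$ and $\chi$ be smooth $[0,1]$-valued functions supported in $(0,1)^d$ and $(0,1)^{d_X}$, and equal to $1$ on the central cubes of side $1/2$. For reciprocal integers $h,k$, divide $[0,1]^d\times[0,1]^{d_X}$ into $M=h^{-d}k^{-d_X}$ cells and put
\[
g_\theta(z,x)=\sum_{j,l}\theta_{jl}\,\varphi(z/h-j)\,\chi(x/k-l).
\]
With $\mathbf e_1$ the first basis vector and $c$ a small constant, consider three families:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $G=(z,0)$ and $v=c_0(1-\eps h\,\partial_{z_1}g_\theta)$, where $\eps\le c(h^{\alpha_Y}\wedge k^{\alpha_X})$;
\item $G=(z+\eps h\,g_\theta\,\mathbf e_1,0)$ and $v=c_0$, where $\eps h\le c(h^{\beta_Y}\wedge k^{\beta_X})$;
\item $G=(z,\eps h\,g_\theta)$ and $v=c_0$, where $\eps h\le c(h^{\beta_Y}\wedge k^{\beta_X})$.
\end{enumerate}
The constraints bound the required H\"older norms, and they imply $\eps\le c$ because $\beta_Y\ge1$. Use these formulas on the latent cube $[-1,2]^d$, rescaled, near the modified part, and fixed charts elsewhere. Then Assumption C holds with positivity.

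In family (ii), the decoder maps each latent cell diffeomorphically onto itself. So in both (i) and (ii) the response has density $c_0(1-\eps h\,\partial_{z_1}g_\theta+O(\eps^2))$ on the flat part, and on each cell this density depends only on the bit of that cell. Changing one bit gives a $\chi^2$ divergence of at most $C\eps^2/M$ per observation. The total variation condition therefore holds if $n\eps^2/M$ is a small enough constant. For each $x$, the test function
\[
y\longmapsto c\,h^{\gamma+1}\,\partial_{z_1}(g_{\theta'}-g_\theta)(y_1,\dots,y_d,x)
\]
has $C^\gamma$ norm at most $1$. After averaging over $x$, each cell where $\theta$ and $\theta'$ differ contributes at least $c'\eps h^\gamma/M$. Hence $\Delta\asymp\eps h^\gamma$.

Family (iii) is needed only for $\gamma\le1$. Changing one bit changes the law of one observation by at most $1/M$ in total variation, so $M\ge2n$ suffices. Use the test function $c\min\{1,|y_{d+1}-\eps h\,g_\theta(y_1,\dots,y_d,x)|^\gamma\}$. It vanishes on the modified part under $\theta$. Under $\theta'$ it equals $c(\eps h)^\gamma$ over the central part of every differing cell, and the two laws agree outside the modified part. Hence $\Delta\asymp(\eps h)^\gamma$.

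It remains to choose the parameters. We use $s_\alpha,s_\beta,s_*$ from the previous subsection with $N=n$, and take the following orders of magnitude.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
\toprule
family&$h$&$k$&$\eps$&$\Delta$\\
\midrule
(i)&$1$&$n^{-1/(2\alpha_X+d_X)}$&$k^{\alpha_X}$&$n^{-\alpha_X/(2\alpha_X+d_X)}$\\
(i)&$s_\alpha$&$h^{\alpha_Y/\alpha_X}$&$h^{\alpha_Y}$&$s_\alpha^{\alpha_Y+\gamma}$\\
(ii)&$1$&$n^{-1/(2\beta_X+d_X)}$&$k^{\beta_X}$&$n^{-\beta_X/(2\beta_X+d_X)}$\\
(ii)&$s_\beta$&$h^{\beta_Y/\beta_X}$&$h^{\beta_Y-1}$&$s_\beta^{\beta_Y-1+\gamma}$\\
(iii)&$s_*^{1/\beta_Y}$&$s_*^{1/\beta_X}$&$h^{\beta_Y-1}$&$s_*^\gamma$\\
\bottomrule
\end{tabular}
\end{center}
In the first four rows $M\asymp n\eps^2$, and a small constant in $\eps$ makes $n\eps^2/M$ small. In the last row $M\asymp n$, and small constants in $h$ and $k$ give $M\ge2n$. The last column lists the five terms of $\mathcal E_\gamma(n)$. This proves Theorem~\ref{th:main}(c).\qed

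\end{document}
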